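\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
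\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{The rational homotopy types of real Coxeter toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational Betti numbers of the real toric variety of Weyl chambers are known for every root system, and the cup product has been made explicit in type $A$.

We determine the rational homotopy types of these manifolds. By an argument uniform in the root system, each of them is a rational $K(\pi,1)$ space: its minimal model is the Chevalley--Eilenberg complex of the Malcev Lie algebra of its fundamental group. For an irreducible root system, it is formal exactly when the rank is at most two. For the real permutohedral variety, we present the graded Lie algebra of the fundamental group by quadratic and cubic relations, compute all of its ranks, and give generators and relations for the cohomology ring.
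\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A reduced crystallographic root system $\Phi_R$ of type $R$ determines a smooth projective toric variety $X_R$, whose fan consists of the Weyl chambers and whose character lattice is the root lattice \cite{Procesi}. Its real locus $X^\R_R$ is a closed manifold, the \emph{real Coxeter toric variety} of type $R$. In type $A$ it is the \emph{real permutohedral variety}.

The rational Betti numbers of $X^\R_R$ were found type by type in \cite{Henderson}, \cite{CPP}, \cite{CKP}, \cite{CCK} and \cite{CYY}. For instance, if $\sec z+\tan z=\sum a_mz^m/m!$, then
\begin{equation}\label{betti}
\dim H^k(X^\R_{A_{n-1}};\Q)=\binom{n}{2k}a_{2k}.
\end{equation}
General descriptions of the cup product are given in \cite{Rains} and \cite{CP}, and Choi and Yoon \cite{CY} computed it in type $A$ on a basis of alternating permutations. Henderson \cite{Henderson} had observed that this ring is not generated in degree one for $n\geq4$, and asked for a presentation. Suciu \cite{Suciu} asked whether real toric manifolds are formal, so that the ring would determine the rational homotopy type, as it does for complex ones.

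The purpose of this paper is to determine the rational homotopy type of $X^\R_R$ for every $R$. Let $X$ be a finite connected CW complex, and let $\fg$ be the Malcev Lie algebra of $\pi_1(X)$. One calls $X$ a \emph{rational $K(\pi,1)$ space} if the canonical algebra map $H^\ast(\fg)\to H^\ast(X;\Q)$ is an isomorphism. Equivalently, the Sullivan minimal model of $X$ is the Chevalley--Eilenberg complex of $\fg$, and so is generated in degree one.

\begin{theorem}\label{main}
For every root system, $X^\R_R$ is a rational $K(\pi,1)$ space. If the root system is irreducible, then $X^\R_R$ is formal if and only if the rank is at most two.
\end{theorem}

Thus the whole cohomology ring, with all of its Massey products, is determined by the nilpotent quotients of the fundamental group. The manifold $X^\R_R$ is known to be aspherical \cite{DJS}, but this does not imply the theorem. The mapping torus of $-\mathrm{id}$ on $T^2$ is an aspherical real toric manifold with the rational cohomology of $S^1\times S^2$, and it is not a rational $K(\pi,1)$ space.

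In type $A$ the Lie algebra can be made explicit. Let $\gamma_k$ denote the lower central series of $\pi_1(X^\R_{A_{n-1}})$, and put
$$
\fh(n)=\bigoplus_{k\geq1}(\gamma_k/\gamma_{k+1})\otimes\Q,\qquad \phi_k(n)=\dim\fh(n)_k .
$$

\begin{theorem}\label{mainA}
Let $n\geq2$.
\begin{enumerate}
\item The Lie algebra $\fh(n)$ has generators $x_{ij}=-x_{ji}$, for distinct $i,j\in[n]=\{1,\dots,n\}$, and defining relations, for distinct $i,j,k,l$,
\begin{gather}
[x_{ij},x_{kl}]=0,\label{quad}\\
[x_{ij},[x_{ik},x_{il}]]+[x_{ji},[x_{jl},x_{jk}]]+[x_{kl},[x_{ki},x_{kj}]]+[x_{lk},[x_{lj},x_{li}]]=0.\label{cubic}
\end{gather}
\item Its ranks are given by
$$
1+z+\sum_{n\geq2}\frac{z^n}{n!}\prod_{k\geq1}(1-t^k)^{\phi_k(n)}=e^z(\cosh tz)^{-1/t}.
$$
\item There is an algebra isomorphism $H^\ast(X^\R_{A_{n-1}};\Q)\cong H^\ast(\fh(n))$. This graded-commutative algebra has $a_{2k-1}$ generators of degree $k$ for each $I\in\binom{[n]}{2k}$, $k\geq1$. Its defining relations say that two generators whose subsets intersect have product zero.
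\end{enumerate}
\end{theorem}

The closest earlier results concern the real moduli space $\overline{M}_{0,n}(\R)$. Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} computed its cohomology ring and made conjectures on its fundamental group. Khoroshkin and Willwacher \cite{KW} then determined the graded Lie algebra and proved that $\overline{M}_{0,n}(\R)$ is a rational $K(\pi,1)$ space. They showed that its cohomology ring is Koszul, which suffices by \cite{PY}. That criterion does not apply here, since a Koszul algebra is generated in degree one.

In Section~\ref{sec:Y}, we map $X^\R_R$ to a complex $Y$ whose cohomology ring is Koszul. It is modelled on the permutohedron with parallel faces identified, which Bartholdi, Enriquez, Etingof and Rains \cite{BEER} used to study the Yang--Baxter equations; see \cite{Lee} and \cite{Laugwitz} for the Koszul property of related algebras, and \cite{JL} for general zonotopes. Our complex carries signs, and it has cells for all root subsystems, parabolic or not. In Section~\ref{sec:main}, we recover $X^\R_R$ from $Y$ by letting cochains depend polynomially on the position of a cell and completing along one orbit of the Weyl group. This proves Theorem~\ref{main}. In Section~\ref{sec:A}, we prove Theorem~\ref{mainA} with the help of the filtration of Varchenko and Gelfand \cite{VG}. In Section~\ref{sec:further}, we treat restrictions of Weyl arrangements.

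\section{Preliminaries}
Coefficients are rational unless indicated otherwise. Fix $\Phi=\Phi_R$, with Weyl group $W$, positive roots $\Phi^+$ and base $\Delta$. Let $V$ be the rational span of $\Phi$, with a $W$-invariant inner product. Polytopes are taken in $V\otimes\R$.

A \emph{subsystem} is a possibly empty subset $\Psi\subset\Phi$ that is stable under the reflections in its own elements. It has a Weyl group $W_\Psi$ and a unique base $\Delta_\Psi\subset\Phi^+$. The map $\Psi\mapsto\Delta_\Psi$ is a bijection onto the sets of positive roots with pairwise nonpositive inner products \cite{Dyer}. Let $\rho_\Psi$ be half the sum of $\Psi\cap\Phi^+$, and put
$$
P_\Psi=\conv(W_\Psi\rho_\Psi)=\sum_{\beta\in\Psi\cap\Phi^+}[-\tfrac\beta2,\tfrac\beta2],\qquad T_\Psi=\Hom(\Z\Psi,\{\pm1\}).
$$
We write $\rho=\rho_\Phi$ and $P=P_\Phi$. The face of $P_\Psi$ on which $(u,\cdot)$ is maximal is
\begin{equation}\label{face}
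\tau+P_{\Psi'},\qquad \Psi'=\Psi\cap u^\perp,\qquad \tau=\tfrac12\sum_{\beta\in\Psi,\ (\beta,u)>0}\beta .
\end{equation}
The face determines its \emph{type} $\Psi'$ and its \emph{center} $\tau$. Since $W_{\Psi'}$ fixes $\tau$, we have $\tau\perp\Psi'$.

The manifold $X=X^\R_R$ is the quotient of $P\times T_\Phi$ in which $(p,\eps)\sim(p,\eps')$ whenever $p$ lies in a face of type $\Psi$ and $\eps,\eps'$ agree on $\Z\Psi$ \cite{DJ}. It therefore has one cell $(F,\eps)$ for each face $F$ of $P$, say of type $\Psi$, and each $\eps\in T_\Psi$. The part of $X$ over $F$ is the real Coxeter toric variety of $\Psi$, and the toric morphism induced by $\Z\Psi\subset\Z\Phi$ retracts $X$ onto it.

The facets $F_v$ of $P$ are indexed by the vertices $v$ of the Coxeter complex $K$, that is, by the conjugates of the fundamental coweights. For $\chi\in\Z\Phi/2\Z\Phi$, let $K_\chi$ be the full subcomplex on the vertices $v$ with $(\chi,v)$ odd.

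\begin{theorem}[\cite{Suciu}, \cite{CP}]\label{chi}
The isotypic components for the action of $T_\Phi$ give a multiplicative grading $H^\ast(X)=\bigoplus_\chi H^\ast_\chi$, with
$$
H^k_\chi\cong H^k\Big(P,\bigcup_{v\in K_\chi}F_v\Big)\cong\widetilde H^{k-1}(K_\chi).
$$
\end{theorem}

In type $A_{n-1}$, the classes $\chi$ are the even subsets $I\subset[n]$, and $H^k_I=0$ unless $|I|=2k$; see \cite{Suciu} or \cite{CY}.

Now let $X$ be any finite connected CW complex, and $\pi=\pi_1(X)$. Let $\fa\subset\Q\pi$ be the augmentation ideal. A $\Q\pi$-module, or a local system on $X$, is \emph{unipotent} if each vector is killed by a power of $\fa$. These modules form the category $\cU$ of rational representations of the Malcev completion of $\pi$. Its only simple object is $\Q$, whose injective hull is the coordinate ring
$$
\cO(\pi)=\bigcup_{k\geq0}(\Q\pi/\fa^{k+1})^\ast,\qquad (gf)(x)=f(xg).
$$
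Moreover, $\Ext^\ast_\cU(\Q,\Q)$ is the continuous cohomology $H^\ast(\fg)$. We refer to \cite{Quillen}, \cite{Sullivan} and \cite{PY} for Malcev completions and minimal models.

\begin{lemma}\label{criterion}
Suppose that $L\neq0$ is a unipotent local system with $H^q(X;L)=0$ for all $q>0$. Then $X$ is a rational $K(\pi,1)$ space, and $\fg$ acts faithfully on $L$.
\end{lemma}
\begin{proof}
The injective hull $L'$ of $L$ in $\cU$ is a direct sum of copies of $\cO(\pi)$, and it has the same invariants as $L$. Since $H^1(X;L)=0$, the unipotent module $L'/L$ has no invariants, so $L=L'$. This gives faithfulness, and it shows that $\cO(\pi)$, hence every injective object of $\cU$, has no higher cohomology on $X$. Computing with an injective resolution of $\Q$, we see that $\Ext^\ast_\cU(\Q,\Q)\to H^\ast(X)$ is an isomorphism.
\end{proof}

\section{Root subsystems as cells of a complex}\label{sec:Y}

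\begin{definition}
Let $Y$ be the CW complex with one cell $P_\Psi\times\{\eps\}$ for each subsystem $\Psi$ and each $\eps\in T_\Psi$, in which a face $\tau+P_{\Psi'}$ of this cell is attached by translation to the cell $(\Psi',\eps')$. Here and below, $\eps'$ is the restriction of $\eps$ to $\Z\Psi'$.
\end{definition}

The attaching maps are compatible, because a face of a face is a face. The complex $Y$ has one vertex, and the cells with $\Psi=\Phi$ define a cellular map $X^\R_R\to Y$. We use the same letter for a local system on $Y$ and for its pullback.

Orient every subspace spanned by roots, and orient the cells accordingly. For a facet $\tau+P_{\Psi'}$ of $P_\Psi$, let $[\tau]=\pm1$ be the incidence number, with the outward normal $\tau$ placed first. For a local system $L$ on $Y$, let $L_{\Psi,\eps}$ be the space of flat sections over the polytope $P_\Psi\times\{\eps\}$, and let $t_\tau\colon L_{\Psi',\eps'}\to L_{\Psi,\eps}$ be extension from that facet. The cellular coboundary is the sum over facets
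$$
(df)(\Psi,\eps)=\sum_\tau[\tau]\,t_\tau f(\Psi',\eps').
$$
Facets occur in pairs $\pm\tau$ of the same type, and $[-\tau]=-[\tau]$. So $d=0$ for $L=\Q$, and $E=H^\ast(Y)$ is the space of all functions on the set of cells.

For $\beta\in\Phi$ and $s=\pm1$, let $R^s_\beta$ be the edge $(\{\pm\beta\},\beta\mapsto s)$, traversed in the direction of $\beta$. Let $\delta^s_\beta=-\delta^s_{-\beta}\in E^1$ be the dual class.

\begin{example}\label{hexagon}
In type $A_2$, with base $\{\alpha,\beta\}$, the complex $Y$ has six edges and four hexagons. The hexagons give the Yang--Baxter relations
$$
R^s_\alpha R^{s'}_{\alpha+\beta}R^{ss'}_\beta=R^{ss'}_\beta R^{s'}_{\alpha+\beta}R^s_\alpha .
$$
In type $D_4$, the three subsystems of type $4A_1$ give cells of $Y$ outside the image of $X^\R_{D_4}$.
\end{example}

\begin{lemma}\label{product}
Let $\rk\Psi=k$. The value of $\delta^{s_1}_{\beta_1}\cdots\delta^{s_k}_{\beta_k}$ on $(\Psi,\eps)$ is zero unless $\beta_1,\dots,\beta_k$ are linearly independent elements of $\Psi$ with $\eps(\beta_i)=s_i$. In that case it is the orientation sign of $(\beta_1,\dots,\beta_k)$.
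\end{lemma}
\begin{proof}
For $a\in E^1$, a cell $(\Psi,\eps)$ and $u\in V$, put
$$
m_u(a)=\tfrac12\sum_{\beta\in\Psi,\ (\beta,u)>0}a\big(R_\beta^{\eps(\beta)}\big).
$$
Multiplication by $a$ is the connecting homomorphism of an extension $0\to\Q\to L\to\Q\to0$, in which the lifts of $1$ to $L_{\Psi,\eps}$ are the functions on the vertices of $P_\Psi$ with coboundary $-a$. One such function is $g_{\Psi,\eps}(v)=-m_v(a)$, because moving along an edge from $v$ to $v+\beta$ replaces $-\beta$ by $\beta$ in the sum. For a facet we have $t_\tau g_{\Psi',\eps'}=g_{\Psi,\eps}+m_\tau(a)$. Hence
\begin{equation}\label{cup}
(af)(\Psi,\eps)=\sum_\tau[\tau]\,m_\tau(a)\,f(\Psi',\eps').
\end{equation}
Take $a=\delta^{s_1}_{\beta_1}$ and $f=\delta^{s_2}_{\beta_2}\cdots\delta^{s_k}_{\beta_k}$. By induction, at most one pair $\pm\tau$ contributes, namely the pair orthogonal to $\beta_2,\dots,\beta_k$. The number $m_\tau(a)$ is $\frac12\sgn(\beta_1,\tau)$ if $\beta_1\in\Psi$ and $\eps(\beta_1)=s_1$, and is zero otherwise. The lemma follows.
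\end{proof}

Call $\sigma\subset\Phi^+\times\{\pm1\}$ \emph{admissible} if $(\beta,\beta')\leq0$ for any two distinct elements $(\beta,s),(\beta',s')$ of $\sigma$. Admissible sets correspond to cells, with $(\Psi,\eps)$ giving $\{(\beta,\eps(\beta))\mid\beta\in\Delta_\Psi\}$. Let $\delta_\sigma$ be the product of the corresponding classes, in some fixed order. For a subspace $U\subset V$, let $E_U\subset E$ consist of the functions supported on the cells with $\Q\Psi=U$. Filter $E$ increasingly by giving $\delta^s_\beta$, for $\beta\in\Phi^+$, the height of $\beta$.

\begin{lemma}\label{basis}
The classes $\delta_\sigma$, for admissible $\sigma$ whose roots span $U$, form a basis of $E_U$. The associated graded algebra of $E$ is the following quotient of an exterior algebra:
$$
B=\Lambda\big[\delta^s_\beta\mid\beta\in\Phi^+,\ s=\pm1\big]\big/\big(\delta^s_\beta\delta^{s'}_{\beta'}\mid(\beta,\beta')>0\big).
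$$
\end{lemma}
\begin{proof}
By Lemma~\ref{product}, $\delta_\sigma$ is $\pm1$ on its own cell, and the other cells in its support have strictly larger subsystems with the same span. This proves the first assertion.

A product of classes $\delta^{s_i}_{\beta_i}$ with $\beta_i\in\Phi^+$ vanishes if the $\beta_i$ are dependent. Otherwise they generate a subsystem $\Psi$ and form a basis of $\Z\Psi$, so the $s_i$ define $\eps\in T_\Psi$. By Lemma~\ref{product}, the product is $\pm\delta_\sigma$, where $\sigma$ corresponds to $(\Psi,\eps)$. The matrix expressing the $\beta_i$ in terms of $\Delta_\Psi$ is invertible and has nonnegative integer entries. So the total height of the $\beta_i$ exceeds that of $\Delta_\Psi$, unless it is a permutation matrix. Thus exactly the nonadmissible products vanish in $\gr E$.
\end{proof}

Let $\Q[\Psi^\perp]$ be the ring of polynomial functions on $\Psi^\perp\subset V$. Since $E_UE_{U'}\subset E_{U+U'}$, the space
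$$
M=\bigoplus_{(\Psi,\eps)}\Q[\Psi^\perp]=\bigoplus_U\Q[U^\perp]\otimes E_U
$$
is a quotient $E$-module of $\Q[V]\otimes E$. We grade it by the degree in $E$ only. A graded module is \emph{linear} if its $\Tor_i$ with $\Q$ is concentrated in degree $i$ for every $i$.

\begin{lemma}\label{linear}
The following hold.
\begin{enumerate}
\item If an ideal $J\subset E$ is spanned by the $\delta_\sigma$ for which $\sigma$ meets a fixed subset of $\Phi^+\times\{\pm1\}$, then $E/J$ is linear. In particular, $E$ is Koszul.
\item The module $M$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
Filtering the bar complex by height, we see that it suffices to prove linearity of the associated graded modules over $B$.

(1) Let $J=J'+(\delta)$ be an ideal of $B$ generated by variables, where $J'$ has one generator fewer. The ideal $J''=(J':\delta)$ is again generated by variables, and the sequence
$$
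0\longrightarrow(B/J'')(-1)\longrightarrow B/J'\longrightarrow B/J\longrightarrow0
$$
is exact. Induction on $i$, and then on the number of generators, shows that $\Tor^B_i(\Q,B/J)$ lies in degree $i$.

(2) Regard roots as linear forms on $V$. Then $\gr M=\bigoplus_\sigma\Q[V]/(\sigma)\cdot\delta_\sigma$, where $(\sigma)$ is the ideal generated by the roots of $\sigma$. Form the complex of $B$-modules
\begin{equation}\label{resolution}
C_j=\bigoplus_{\eta\text{ admissible},\ |\eta|=j}\Q[V]\otimes B\delta_\eta .
\end{equation}
Its differential is the alternating sum, over $(\beta,s)\in\eta$, of multiplication by $\beta$ tensored with the inclusion $B\delta_\eta\subset B\delta_{\eta\setminus\{(\beta,s)\}}$. The part of $C_\ast$ involving a given monomial $\delta_\sigma$ is the Koszul complex of the roots of $\sigma$. These are linearly independent, so $C_\ast$ resolves $\gr M$. The annihilator of $\delta_\eta$ is generated by variables, so $\Tor^B_{i-j}(\Q,C_j)$ lies in degree $i$ by the proof of (1). Hence so does $\Tor_i^B(\Q,\gr M)$.
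\end{proof}

Let $N_k\subset(E^1)^{\otimes k}$ be the space of tensors killed by the multiplication of any two adjacent factors, and let $N=\bigoplus N_k$. For a graded $E$-module $M'$, the \emph{Koszul complex} is $N\otimes M'$ with the differential
$$
a_1\otimes\dots\otimes a_k\otimes m\longmapsto a_1\otimes\dots\otimes a_{k-1}\otimes a_km .
$$
Since $E$ is Koszul, its homology at $N_k\otimes M'^q$ is the part of $\Tor^E_k(\Q,M')$ of degree $k+q$ \cite[Chapter 2]{PP}. For linear $M'$ it vanishes when $q>0$.

Put $\Gamma=\pi_1(Y)$ and $\cO=\cO(\Gamma)$, filtered by $\cO_k=(\Q\Gamma/\fa^{k+1})^\ast$. The next lemma is a form of the criterion of \cite{PY}.

\begin{lemma}\label{grO}
We have $\cO_k/\cO_{k-1}=N_k$. The first page of the spectral sequence of $C^\ast(Y;\cO)$ is the Koszul complex $N\otimes E$, up to the sign of the differential.
\end{lemma}
\begin{proof}
The local system $N'_k=\cO_k/\cO_{k-1}=(\fa^k/\fa^{k+1})^\ast$ is trivial. The class of the extension $\cO_k/\cO_{k-2}$ is the injection $N'_k\to N'_{k-1}\otimes E^1$ dual to multiplication. Hence $N'_k\subset(E^1)^{\otimes k}$, and the differential $d_1$ on $N'\otimes E$ is given by the Koszul formula. From $d_1^2=0$ we get $N'_k\subset N_k$, by induction on $k$.

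Equality is clear for $k\leq1$. Suppose that it holds up to $k\geq1$. The first page for $C^\ast(Y;\cO_k)$ is then the Koszul complex truncated at $N_k$. In positive cohomological degrees, its homology lies only in the column of $N_k$, so there are no further differentials. Therefore
$$
H^1(Y;\cO_k)\cong\ker(N_k\otimes E^1\to N_{k-1}\otimes E^2)=N_{k+1}.
$$
But $H^1(Y;\cO_k)$ is dual to $\Tor_1^{\Q\Gamma}(\Q\Gamma/\fa^{k+1},\Q)=\fa^{k+1}/\fa^{k+2}$. So $N'_{k+1}=N_{k+1}$ by dimension.
\end{proof}

\section{Rational homotopy type of $X^\R_R$}\label{sec:main}

By Lemma~\ref{criterion}, the first assertion of Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{acyclic}
For every root system and every $q>0$, we have $H^q(X^\R_R;\cO)=0$.
\end{theorem}

A \emph{tile} of type $\Psi$ is a polytope $c+P_\Psi$ with $c\in\Psi^\perp$. By \eqref{face}, the faces of a tile are tiles, and in particular so are the faces of $P$. The vertices of a tile form the single orbit $W_\Psi(c+\rho_\Psi)$.

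\begin{definition}
For a local system $L$ on $Y$, the complex of \emph{polynomial cochains} is
$$
\cP^q(L)=\bigoplus_{\rk\Psi=q,\ \eps\in T_\Psi}\Q[\Psi^\perp]\otimes L_{\Psi,\eps},\qquad
(df)(\Psi,\eps;c)=\sum_\tau[\tau]\,t_\tau f(\Psi',\eps';c+\tau).
$$
\end{definition}

On the faces of any one tile, $d$ is the cellular coboundary of that polytope, so $d^2=0$. The proof of Theorem~\ref{acyclic} rests on two lemmas.

\begin{lemma}\label{polynomial}
We have $H^q(\cP(\cO))=0$ for $q>0$.
\end{lemma}
\begin{proof}
Filter $\cP(L)$ by polynomial degree. The associated graded complex $\overline\cP(L)$ has the same terms, and $c$ replaces $c+\tau$ in its differential. So $\overline\cP(L)$ is a quotient of the complex $\Q[V]\otimes C^\ast(Y;L)$, naturally in $L$, and $\overline\cP(\Q)=M$ with zero differential.

Now filter $\overline\cP(\cO)$ by the subcomplexes $\overline\cP(\cO_k)$. By Lemma~\ref{grO}, the first page is the Koszul complex $N\otimes M$. It has no homology in positive cohomological degrees, by Lemma~\ref{linear}. Both filtrations are increasing, exhaustive and bounded below, so the same holds for $\overline\cP(\cO)$ and for $\cP(\cO)$.
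\end{proof}

\begin{lemma}\label{tile}
A tile has its vertices in $W\rho$ if and only if it is a face of $P$.
\end{lemma}
\begin{proof}
The vertices of $P$ are $W\rho$. Conversely, let $c+\rho_\Psi=w\rho$ with $c\in\Psi^\perp$. For $\beta\in\Delta_\Psi$, we have $(\rho,w^{-1}\beta^\vee)=(\rho_\Psi,\beta^\vee)=1$. So the coroot $w^{-1}\beta^\vee$ has height one, and $\Delta_\Psi\subset w\Delta$. Therefore $\conv(W_\Psi w\rho)$ is a face of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic}]
Let the ring $S=\Q[V]^W$ act on $\cP(\cO)$ by
$$
(\varphi f)(\Psi,\eps;c)=\varphi(c+\rho_\Psi)\,f(\Psi,\eps;c).
$$
An invariant polynomial is constant on the vertices of a tile, so $d$ is $S$-linear. Let $\widehat S$ be the completion of $S$ at the maximal ideal of functions vanishing at $\rho$. Since $\widehat S$ is flat over $S$, Lemma~\ref{polynomial} shows that $\widehat S\otimes_S\cP(\cO)$ has no higher cohomology.

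The $S$-algebra $\Q[\Psi^\perp]$ is finite, being a quotient of $\Q[V]$. Invariants separate orbits, so $\widehat S\otimes_S\Q[\Psi^\perp]$ is the product of the completions of $\Q[\Psi^\perp]$ at the points $c$ with $c+\rho_\Psi\in W\rho$. By Lemma~\ref{tile}, these are the centers of the faces of $P$ of type $\Psi$. Expanding $f(c+y)$ in powers of $y\in\Psi^\perp$, we obtain
$$
\widehat S\otimes_S\cP(\cO)=\bigoplus_{(F,\eps)}\Q[[\Psi^\perp]]\otimes\cO_{\Psi,\eps},
$$
where $(F,\eps)$ runs over the cells of $X^\R_R$ and $\Psi$ is the type of $F$.

If $F$ has center $c$, then its facets have centers $c+\tau$. So the differential acts on power series simply by restriction from $\Psi'^\perp$ to $\Psi^\perp$, and it preserves the degree in $y$. The constant terms therefore form a direct summand of the complex. This summand is the cellular cochain complex $C^\ast(X^\R_R;\cO)$.
\end{proof}

\begin{remark}
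The $0$-cocycles of $\cP(\Q)$ are the polynomials with $f(c+\beta/2)=f(c-\beta/2)$ for all roots $\beta$ and all $c\perp\beta$. Conditions of this kind appear in the theory of Baker--Akhiezer functions \cite{Chalykh}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to decide formality. In rank at most two, $X^\R_R$ is a circle or a nonorientable surface. It receives a rational homology equivalence from a wedge of circles, so it is formal.

Suppose that the rank is at least three and that $X^\R_R$ is formal. Then its minimal model maps onto its cohomology ring, which is therefore generated in degree one. The same holds for the cohomology of any retract. Unless $R=C_3$, there is a retract of type $A_3$ or $B_3$. We exclude the three cases using Theorem~\ref{chi}.

\medskip\noindent\textbf{Case 1: $A_3$.} The ring is not generated in degree one \cite{Henderson}. Products span at most three of the five dimensions of $H^2$.

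\medskip\noindent\textbf{Case 2: $B_3$.} The vertices of $K$ are the nonzero vectors in $\{0,\pm1\}^3$. For $\chi=e_1+e_2+e_3$, the complex $K_\chi$ is a connected graph with $14$ vertices and $24$ edges, so $\dim H^2_\chi=11$. The complexes $K_{e_i}$ and $K_{e_j+e_k}$ have two and four components. So products span at most $3\cdot1\cdot3=9$ dimensions of $H^2_\chi$.

\medskip\noindent\textbf{Case 3: $C_3$.} For a formal space, every irreducible component of the resonance variety
$$
\cR=\{\xi\in H^1(X;\CC)\mid\xi\xi'=0\text{ for some }\xi'\in H^1(X;\CC)\setminus\CC\xi\}
$$
is a linear subspace \cite{DPS}. We find a component that is not.

Here $K$ is the barycentric subdivision of the boundary of a cube, whose vertices, edges and squares correspond to $\frac12(\pm1,\pm1,\pm1)$, $\pm e_i\pm e_j$ and $\pm e_i$. The nonzero classes $\chi$ are $2e_1$ and the six pairs $\pm\gamma$ of short roots. The complex $K_{2e_1}$ consists of the eight vertices of the cube. The complex $K_\gamma$ has two components, which collapse onto the links of the vertices $\pm\gamma$. Hence $H^2(X)$ is detected by restriction to the twelve tori lying over the square facets of $P$, one for each edge of the cube.

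A class $\xi\in H^1(X;\CC)$ consists of a function $g$ on the vertices of the cube, modulo constants, and one number $p$ for each pair of opposite edges. Its restriction to the torus of an edge $uv$ has coordinates $(\pm p,\,g(u)-g(v))$. Label the vertices $\pm v_1,\dots,\pm v_4$ so that the edges join $v_i$ to $-v_j$ for $i\neq j$, and write $g(\pm v_i)=y_i\pm z_i$. Then $\xi=(p,y,z)$ and $\xi'=(p',y',z')$ have product zero exactly when, for all $i<j$,
\begin{equation}\label{resonance}
p_{ij}(y'_i-y'_j)=p'_{ij}(y_i-y_j),\qquad p_{ij}(z'_i+z'_j)=p'_{ij}(z_i+z_j).
\end{equation}

Let $D$ be the determinant with rows $(1,y_i,y_i^2,z_i^2)$. It is an irreducible quintic, being a quadratic form of rank four in $z$ whose coefficients have no common factor. At a general point of $D=0$, we have $z_i^2=f(y_i)$ for a polynomial $f$ of degree at most two, and $z$ is not an affine function of $y$. Then
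$$
y'_i=z_i,\qquad z'_i=\tfrac12\,\frac{df}{dy}(y_i),\qquad p'_{ij}=p_{ij}\,\frac{z_i-z_j}{y_i-y_j}
$$
is a solution of \eqref{resonance} not proportional to $\xi$. So $\cR$ contains the hypersurface $D=0$.

Finally take $p_{ij}=1$, $y=(1,-1,0,0)$ and $z=(0,0,1,0)$. The first equations give $p'_{13}=p'_{14}$ and $p'_{23}=p'_{24}$, and the second give $p'_{13}=z'_3-z'_4=p'_{23}$. Subtracting a multiple of $\xi$, we may assume that these four numbers vanish. It follows in turn that $y'$ is constant, $p'_{12}=0$, $z'=0$ and $p'_{34}=0$. So $\cR\neq H^1(X;\CC)$, and the quintic is a component of $\cR$.
\end{proof}

\section{The Lie algebra of $X^\R_{A_{n-1}}$}\label{sec:A}

In this section $X=X^\R_{A_{n-1}}$, and the positive roots are $e_i-e_j$ for $i<j$. We abbreviate the subscript $e_i-e_j$ to $ij$. Subsystems are partitions $\Pi$ of $[n]$, and $\Delta_\Pi$ joins consecutive elements of each block. We write $E_\Pi$ for the corresponding summand of $E$.

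The faces of $P$ of type $\Pi$ are the linear orders on the blocks of $\Pi$. For a face $F$ with center $c$, put $h_{ij}(F)=\frac12\sgn(c_i-c_j)$. Filter the functions on faces of type $\Pi$ by their degree as polynomials in the $h_{ij}$, and let $G_\Pi$ be the associated graded ring. By \cite{VG}, it has generators $h_{ij}=-h_{ji}$, depending only on the blocks of $i$ and $j$, and defining relations
\begin{equation}\label{arnold}
h_{ij}^2=0,\qquad h_{ij}h_{jk}+h_{jk}h_{ki}+h_{ki}h_{ij}=0 .
\end{equation}
Call a monomial in the $h_{ij}$, $i<j$, \emph{standard} if its factors have distinct second indices. The standard monomials whose indices are all minima of blocks form a basis of $G_\Pi$. Put
$$
\cA=\bigoplus_\Pi G_\Pi\otimes E_\Pi .
$$
This is a quotient algebra of $\Q[h_{ij}]\otimes E$. Its cohomological degree is the degree in $E$.

A cochain in $C^q(X;\cO)$ is a sum of terms $\varphi(h)\ell$, where $\varphi$ is a polynomial and $\ell\in C^q(Y;\cO)$. If $\deg\varphi\leq r$ and $\ell$ has values in $\cO_k$, we say that this term has \emph{weight} at most $q+r+k$. Let $\delta_{ij}=\delta^+_{ij}+\delta^-_{ij}$, and let $m$ be the vector of the numbers $m_\tau(\delta_{ij})$. On the facets $\pm\tau$ of a face $F$, the vector $h$ takes the values $h(F)\pm m$. So this pair contributes
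$$
[\tau]\big(\varphi(h+m)-\varphi(h-m)\big)\,t_\tau\ell+[\tau]\,\varphi(h-m)\,(t_\tau-t_{-\tau})\ell
$$
to the coboundary. The first term lowers $r$ and the second lowers $k$, so the weight filtration is preserved. By \eqref{cup} and Lemma~\ref{grO},
$$
\gr C^\ast(X)=(\cA,d'),\qquad \gr C^\ast(X;\cO)=(N\otimes\cA,\ d'+d''),
$$
where $d'=\sum_{i<j}\delta_{ij}\,\partial/\partial h_{ij}$ and $d''$ is the Koszul differential up to sign.

\begin{lemma}\label{Aacyclic}
The complex $N\otimes\cA$ has no cohomology in positive degrees.
\end{lemma}
\begin{proof}
Filtering by the degree in $h$ removes $d'$, so it suffices to show that the $E$-module $\cA$ is linear. Filter $\cA$ by the sum of all indices of a monomial in $h$. This sum decreases when an index is replaced by the minimum of its block, and when $h_{ik}h_{jk}$, for $i<j<k$, is rewritten by \eqref{arnold}. So the associated graded module is a direct sum, over the standard monomials $\mu$, of modules $E/J_\mu$. Here $J_\mu$ is the sum of the $E_\Pi$ for which some index of $\mu$ is not the minimum of its block. It is spanned by the $\delta_\sigma$ containing a root $e_i-e_j$, where $i<j$ and $j$ is an index of $\mu$. Now apply Lemma~\ref{linear}(1).
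\end{proof}

Draw a monomial in the $h_{ij}$ and $\delta^s_{ij}$ as a graph on $[n]$, and let $\Lambda$ be the partition into connected components. The relations and $d'$ preserve $\Lambda$. So $\cA=\bigoplus_\Lambda\cA_\Lambda$ as a complex; compare the grading in \cite{Rains}. The basis above shows that $\cA_\Lambda$ has weight $n-|\Lambda|$ and that
\begin{equation}\label{tensor}
\cA_\Lambda=\bigotimes_{I\in\Lambda}\cA^{\mathrm{top}}_I ,
\end{equation}
where $\cA_I^{\mathrm{top}}$ is the summand of connected graphs for the real permutohedral variety $X_I$ on the index set $I$.

Let $X_\Lambda=\prod_{I\in\Lambda}X_I$. Both the toric projection $X\to X_\Lambda$ and the inclusion $X_\Lambda\to X$ over a face of type $\Lambda$ are cellular and respect weights. The projection pulls each expression in $h_{ij}$ and $\delta^s_{ij}$ back to the same expression. Under the inclusion, $h_{ij}$ becomes constant and $\delta_{ij}^s$ vanishes when $i,j$ lie in different blocks. So on associated graded complexes these two maps give the inclusion of, and the projection onto, the sum of the $\cA_{\Lambda'}$ with $\Lambda'$ refining $\Lambda$.

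\begin{lemma}\label{weights}
We have $\gr H^\ast(X)=H^\ast(\cA)$. For $|I|\geq2$, the cohomology of $\cA^{\mathrm{top}}_I$ is zero if $|I|$ is odd. If $|I|=2k$, it lies in degree $k$ and has dimension $a_{2k-1}$.
\end{lemma}
\begin{proof}
We show by induction on $n$ that the weight spectral sequence degenerates at $H^\ast(\cA)$. The later differentials lower the weight. So the image of the first nonzero one would have a nonzero component in some $H^\ast(\cA_\Lambda)$ with $|\Lambda|>1$. Restriction would then give a nonzero differential for $X_\Lambda$, contrary to the induction hypothesis and the K\"unneth formula.

Let $b_n(u)$ be the Poincar\'e polynomial of $H^\ast(\cA^{\mathrm{top}}_{[n]})$. By \eqref{betti} and \eqref{tensor},
$$
\sum_{n\geq1}b_n(u)\frac{z^n}{n!}=\log\big(e^z\sec(\sqrt u\,z)\big)=z+\sum_{k\geq1}a_{2k-1}u^k\frac{z^{2k}}{(2k)!}.\qedhere
$$
\end{proof}

Since $\cA^{\mathrm{top}}_I$ has weight $|I|-1$, the parts $H^q(\cA)_w$ of weight $w$ satisfy
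\begin{equation}\label{series}
\sum_{n\geq0}\frac{z^n}{n!}\sum_{q,w}\dim H^q(\cA)_w\,u^qt^w=e^z\big(\cos(\sqrt u\,tz)\big)^{-1/t}.
\end{equation}
In particular, $H^0(\cA)=\Q$, and $H^1(\cA)$ has weight one. The space $H^2(\cA)$ has dimension $3\binom n4$ in weight two and $2\binom n4$ in weight three, and is zero in other weights.

Let $\fr$ be the rational graded Lie algebra of the lower central series of $\Gamma$.

\begin{lemma}\label{lie}
The map $\fh(n)\to\fr$ is injective, and $H^q(\fh(n))_w\cong H^q(\cA)_w$ for all $q$ and $w$.
\end{lemma}
\begin{proof}
By Theorem~\ref{acyclic} and Lemma~\ref{criterion}, the Malcev Lie algebra $\fg$ of $\pi=\pi_1(X)$ embeds in that of $\Gamma$. Let $\fh\subset\fr$ be the associated graded algebra of $\fg$ for the induced filtration. Put $U=\gr\Q\Gamma=U(\fr)$ \cite[Appendix A]{Quillen}, so that $N$ is the graded dual of $U$.

Left translations on $\Gamma$ act on the local system $\cO$. Hence the graded dual of $N\otimes\cA$ is a complex of free left $U$-modules, and applying $\Q\otimes_U-$ to it gives the dual of $(\cA,d')$. By Lemma~\ref{Aacyclic}, it is a resolution of the dual of
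$$
H^0(N\otimes\cA)=\gr H^0(X;\cO).
$$

Evaluation at the base vertex identifies $H^0(X;\cO)$ with the invariants $\cO^\pi$. It preserves filtrations, and on $H^0(N\otimes\cA)$ it induces the map to $N$ that sets $h=0$. This map is injective. Indeed, the term of lowest degree in $h$ of a nonzero cocycle is killed by $d'$, so that degree is zero because $H^0(\cA)=\Q$. Therefore $H^0(N\otimes\cA)=\gr(\cO^\pi)$, for the filtration induced from $\cO$.

Now $\cO^\pi$ is the annihilator of the closed left ideal generated by $\fg$ in the completed group algebra of $\Gamma$. The associated graded ideal is $U\fh$. To see this, extend a homogeneous basis of $\fh$ to one of $\fr$, lift it so that the basis of $\fh$ lifts to $\fg$, and use Poincar\'e--Birkhoff--Witt monomials with these lifts on the right. So our complex resolves $U/U\fh$, and
$$
H^q(\cA)^\ast\cong\Tor_q^U(\Q,U\otimes_{U(\fh)}\Q)=H_q(\fh),
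$$
compatibly with weights. In particular $H_1(\fh)$ has weight one, so $\fh$ is generated in degree one. The induced filtration on $\fg$ is then its lower central series, and $\fh=\fh(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
(1) Write the class of the loop $R^s_{ij}$ in $\fr_1$ as $r_{ij}+s\,x_{ij}$. The circle of $X$ over an edge of $P$ parallel to $e_i-e_j$ has class $\pm2x_{ij}$. By \eqref{betti}, the $x_{ij}$ with $i<j$ form a basis of $\fh(n)_1$. The squares of $Y$ give \eqref{quad}. The hexagons of Example~\ref{hexagon} give
$$
[R^s_{ij},R^{s'}_{ik}]+[R^s_{ij},R^{ss'}_{jk}]+[R^{s'}_{ik},R^{ss'}_{jk}]=0\quad\text{in }\fr .
$$
Multiplying by $s$ and averaging over $s$ and $s'$, we obtain $[r_{ik}+r_{jk},x_{ij}]=[x_{ik},x_{jk}]$. Bracketing \eqref{quad} with $r_{ik}+r_{jk}+r_{il}+r_{jl}$ therefore yields
$$
\big[[x_{ik},x_{jk}]+[x_{il},x_{jl}],\,x_{kl}\big]+\big[[x_{ik},x_{il}]+[x_{jk},x_{jl}],\,x_{ij}\big]=0,
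$$
which is \eqref{cubic}. By Lemma~\ref{lie}, these relations hold in $\fh(n)$.

By the same lemma, a minimal presentation of $\fh(n)$ has $3\binom n4$ quadratic relations, $2\binom n4$ cubic relations, and no others. The relations \eqref{quad} supply the former. Set all generators except $x_{ij},x_{ik},x_{il}$ equal to zero. This kills \eqref{quad}, and it kills \eqref{cubic} for every four-element set other than $\{i,j,k,l\}$. The remaining relations span the two-dimensional multilinear part of the free Lie algebra on these three generators. So \eqref{cubic} supplies $2\binom n4$ relations that are independent modulo the ideal generated by \eqref{quad}, and the presentation is complete.

(2) The product $\prod_k(1-t^k)^{\phi_k(n)}$ is the graded Euler characteristic of the Chevalley--Eilenberg complex of $\fh(n)$. Use Lemma~\ref{lie} and put $u=-1$ in \eqref{series}.

(3) For $|I|=2k$, lift a basis of $H^k(\cA^{\mathrm{top}}_I)$ to $H^k(X_I)$ and pull it back to $X$. These are the $a_{2k-1}$ generators attached to $I$. By \eqref{tensor} and Lemma~\ref{weights}, the products of generators with pairwise disjoint subsets lift a basis of $\gr H^\ast(X)$, so they form a basis of $H^\ast(X)$. The generators attached to $I$ lie in $H^k_I$. If $I$ meets $I'$ and $|I'|=2l$, then $H^{k+l}_{I\triangle I'}=0$. This proves the presentation.

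Finally, the lower central series gives a natural multiplicative filtration of the Chevalley--Eilenberg complex of $\fg$, whose associated graded complex is that of $\fh(n)$. By Theorem~\ref{main} and Lemmas~\ref{weights} and~\ref{lie}, the two complexes have cohomology of the same finite dimension. So $H^\ast(\fh(n))$ is the associated graded algebra of $H^\ast(\fg)=H^\ast(X)$ for this filtration. By naturality for $X\to X_I$, a generator attached to $I$ has filtration at most $|I|-1$. Comparing dimensions by Lemma~\ref{lie}, we see that the filtration comes from the grading in which that generator has weight $|I|-1$. The presentation is homogeneous for this grading, so $H^\ast(X)$ is isomorphic to its associated graded algebra.
\end{proof}

\begin{example}
For $n=4,5,6$, the product $\prod_k(1-t^k)^{\phi_k(n)}$ equals
$$
1-6t+3t^2+2t^3,\qquad 1-10t+15t^2+10t^3,\qquad 1-15t+45t^2+15t^3-30t^4-16t^5 .
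$$
Thus $\phi_1(4)=6$, $\phi_2(4)=12$ and $\phi_3(4)=50$. The $61$-dimensional space $H^3(X^\R_{A_5})$ has a basis consisting of $15$ products of three generators, $30$ products of two generators, and $16$ generators.
\end{example}

\section{Further discussions on restricted arrangements}\label{sec:further}

Let $\Phi$ be arbitrary again, and let $\Theta\subset\Delta$. The cones of the Weyl fan that lie in $\Theta^\perp$ form a nonsingular complete fan in that subspace. Let $X^\R_{R,\Theta}$ be its real toric variety. Up to the action of $W$, this accounts for the restriction of the Weyl arrangement to any intersection of its hyperplanes.

\begin{theorem}
The manifold $X^\R_{R,\Theta}$ is a rational $K(\pi,1)$ space.
\end{theorem}
\begin{proof}
Call a cell of $Y$ or of $X^\R_R$ \emph{special} if its type contains $\Theta$ and its character $\eps$ is trivial on $\Theta$. A cell with a special face is special, so the cochains supported on special cells form a subcomplex. The manifold $X^\R_{R,\Theta}$ is the image of $(P\cap\Theta^\perp)\times\{\eps\mid\eps|_\Theta=1\}$ in $X^\R_R$. It meets exactly the special cells, each in a cell of codimension $|\Theta|$. So $C^\ast(X^\R_{R,\Theta};\cO)$ is the special subcomplex of $C^\ast(X_R^\R;\cO)$, shifted by $|\Theta|$.

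If $\Theta\subset\Psi$, then $\Theta\subset\Delta_\Psi$. Hence the special submodule of $M$ is spanned over $\Q[V]$ by the $\delta_\sigma$ with $\sigma\supset\sigma_0=\Theta\times\{1\}$. Its associated graded module is resolved as in \eqref{resolution}, with terms $\Q[\Theta^\perp]\otimes B\delta_{\sigma_0\sqcup\eta}$. So it is linear after the shift by $|\Theta|$. As in Lemma~\ref{polynomial}, the special subcomplex of $\cP(\cO)$ has no cohomology above degree $|\Theta|$. Completing at $\rho$ and taking constant terms, we get $H^q(X^\R_{R,\Theta};\cO)=0$ for $q>0$. Now apply Lemma~\ref{criterion}.
\end{proof}

The hyperplane arrangements whose fans are nonsingular are the crystallographic arrangements \cite{CRT}, and not all of them are restrictions of Weyl arrangements. Our proof uses the invariant inner product to define tiles, so it does not cover the remaining ones. We expect the conclusion to persist.

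\begin{conjecture}
The real toric variety of every crystallographic arrangement is a rational $K(\pi,1)$ space.
\end{conjecture}

\end{document}
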